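\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Completeness of the On-Shell Ward Identities in String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Ward identities generated by zero-norm states are all the
linear identities obeyed by tree amplitudes of the 26D open bosonic string. A
physical state of level $N$ whose amplitude with $n$ tachyons vanishes
identically is proved to be a zero-norm state whenever $N<n(n+1)/2$. This bound is
sharp for every $n\leq 25$: at $N=n(n+1)/2$ exactly one more multiplet decouples,
an $n$-form of $SO(25)$. In particular, the four-point Ward identities are
complete through level five and incomplete at every higher level. For $n\leq 25$
the identities of all levels are characterized by a polynomial condition. At large
$N$, the number of tachyons or of massless vectors needed to distinguish all the
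states of level $N$ is shown to be of order $\sqrt{N}$.
\end{abstract}

\maketitle

Linear dependences among string amplitudes go back to the factorization of the
dual resonance model \cite{FV} and to the gauge conditions of Virasoro
\cite{Vir}. Lee \cite{Lee} turned the decoupling of zero-norm states into explicit
on-shell Ward identities for one excited string and three tachyons, and worked
them out through the second massive level. In the hard scattering limit these
identities were later solved at all mass levels \cite{CHLTY}, which gave the
linear relations conjectured by Gross \cite{Gross}. Relations between different
mass levels were obtained by Moore \cite{Moore}. More recent developments include
the exact Lauricella form of the amplitudes with its recurrence relations
\cite{LSSA}, and the $K$-identities for higher-point amplitudes \cite{K}.

These works produce identities, but leave open the converse of Ref.~\cite{Lee}:
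must a physical state whose amplitude vanishes for all momenta be a zero-norm
state? The answer depends on the number of legs. The DDF construction \cite{DDF}
builds the states of level $N$ from a tachyon and at most $N$ photons, which
indicates that a number of legs linear in $N$ is enough. DDF states have been used
to compare amplitudes at high energy \cite{HoLin} and to compute multi-tachyon
residues at arbitrary levels \cite{BC}. Degenerate states have been separated at
low levels by partial waves of multi-point residues \cite{Backus}; see also
Ref.~\cite{BRS}. We know of no result that says, for a given number of legs, at
which levels the zero-norm states account for all identities.

In this paper we prove the converse for any number $n$ of tachyons and all levels
$N<n(n+1)/2$, and we find all the additional identities at $N=n(n+1)/2$. We first
write down these additional identities. We then reduce the vanishing of an
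amplitude to the vanishing of a polynomial, and solve the polynomial problem by
induction on $n$. Large levels and massless external states are treated last. As
in Ref.~\cite{Lee}, a Ward identity means a linear relation among the amplitudes
of one mass level, valid at all energies, whose coefficients may depend on the
momentum of the excited string but not on the other momenta.

We take $\alpha'=1/2$ and a mostly plus metric. A state of level $N\geq1$ and
momentum $p\neq0$, with $p^2=2-2N$, is a polynomial
$\psi(\alpha_{-1},\alpha_{-2},\dots)$ acting on $|0,p\rangle$. It is physical if
$L_m\psi=0$ for $m\geq1$. It is a zero-norm state if it is also orthogonal to all
physical states. Let $H_N$ be the space of physical states modulo zero-norm
states, and let $d_N=\dim H_N$. Consider the decay into $n\geq2$ tachyons, with
$k_i^2=2$ and $\sum_{i=1}^nk_i=p$. Throughout we put
\[
r=n-1 .
\]
We place $\psi$ at the origin and the tachyons at $0<x_1<\dots<x_r=1$ and
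$x_n=\infty$. The ordered tree amplitude is then
\begin{equation}
A_n(\psi)=\int\prod_{i=1}^{r-1}dx_i\,\prod_{i=1}^{r}x_i^{-k_i\cdot p}
\prod_{i<j\leq r}(x_j-x_i)^{k_i\cdot k_j}\;\psi(P_1,P_2,\dots),
\qquad P_m=\sum_{i=1}^{r}k_ix_i^{-m}.
\label{amp}
\end{equation}
It is a finite sum of Koba--Nielsen integrals with polynomial coefficients, and is
defined by analytic continuation in the exponents. We regard it as a meromorphic
function on the variety $X$ of complex on-shell momenta.\footnote{$X$ is
irreducible. Every component has dimension at least $25n-26$. Project to
$(k_1,\dots,k_{n-2})$, which ranges over an irreducible variety of dimension
$25(n-2)$, and put $Q=p-\sum_{i\leq n-2}k_i$. For $Q\neq0$ the fibre
$\{k^2=2,\ 2k\cdot Q=Q^2\}$ is an irreducible quadric of dimension $24$. The part
of $X$ with $Q=0$ is empty for $n\leq3$ and has dimension at most $25(n-2)$
otherwise, so it contains no component.} For $n=3$ it is the amplitude of
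Ref.~\cite{Lee} in another $SL(2,R)$ gauge.

The known Ward identities state that $A_n(\psi)=0$ for every zero-norm state
\cite{Lee,GSW}. Hence $A_n$ is defined on $H_N$, and all further identities form
the space
\begin{equation}
\mathcal{K}_{n,N}=\{\psi\in H_N:\ A_n(\psi)\equiv0\}.
\end{equation}
Our main results are the following.

(A) $\mathcal{K}_{n,N}=0$ for all $n\geq2$ and all $N<n(n+1)/2$.

(B) At $N=n(n+1)/2$, the space $\mathcal{K}_{n,N}$ consists exactly of the states
\begin{equation}
\varepsilon_{\mu_1\dots\mu_n}\,\alpha_{-1}^{\mu_1}\alpha_{-2}^{\mu_2}\cdots
\alpha_{-n}^{\mu_n}|0,p\rangle ,
\label{form}
\end{equation}
where $\varepsilon$ is totally antisymmetric and transverse to $p$. Its dimension
is $\binom{25}{n}$, which is zero for $n>25$. For $n\leq24$ one has
$\mathcal{K}_{n,N}\neq0$ at every higher level.

(C) If $N$ is large enough and $n-1\leq\sqrt{N}/3$, then
$\dim\mathcal{K}_{n,N}\geq(1-e^{-\sqrt{N}/1000})\,d_N$.

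For three tachyons, (A) says that the zero-norm states give all Ward identities
through $M^2=8$. At $M^2=4$, for example, the $2900+300$ amplitudes of the
spin-three and antisymmetric states are linearly independent. The inter-particle
identity of Ref.~\cite{Lee} relates the tensors from which these amplitudes are
built, but leaves no linear relation among the amplitudes themselves. By (B), the
first new identity is at $M^2=10$, for the vertex operator
$\partial X^{[\mu}\partial^2X^{\nu}\partial^3X^{\lambda]}e^{ip\cdot X}$. It removes
$2300$ of the $1073720$ states of that level, and the rest remain independent.

We begin with the elementary half of (B). The states (\ref{form}) are known
\cite{forms}. To check that they are physical, use
\begin{equation}
L_1=\sum_{m\geq0}\alpha_{-m}\cdot\alpha_{m+1},\qquad
L_2=\tfrac12\,\alpha_1\cdot\alpha_1+\sum_{m\geq0}\alpha_{-m}\cdot\alpha_{m+2}.
\end{equation}
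Each sum lowers the mode number of one oscillator. This gives either a repeated
oscillator or a contraction of $\varepsilon$ with $p$, and both vanish. The term
$\alpha_1\cdot\alpha_1$ vanishes because there is only one $\alpha_{-1}$. The norm
is positive because the space orthogonal to $p$ is spacelike. In
Eq.~(\ref{amp}) the $n$ vectors $P_1,\dots,P_n$ lie in the span of
$k_1,\dots,k_{n-1}$, so the integrand is zero. Thus
\begin{equation}
\dim\mathcal{K}_{n,\,n(n+1)/2}\geq\binom{25}{n}.
\label{lower}
\end{equation}
For $n\leq24$, choose a complex null vector $\xi$ orthogonal to $p$. The space
orthogonal to $p$ and $\xi$ has dimension $24$ and contains $\xi$. Take for
$\varepsilon$ the wedge product of $n$ independent vectors of this space, and
multiply (\ref{form}) by $(\xi\cdot\alpha_{-1})^j$, adjusting $p^2$ to the new
level. The same checks apply, since $\xi$ has zero contraction with itself and
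with $\varepsilon$. This gives a nonzero element of $\mathcal{K}_{n,N}$ at every
higher level.

We next reduce the converse to algebra. Choose a null vector $q$, possibly
complex, with $q\cdot p=1$. Let $V\cong\mathbb{C}^{24}$ be the space orthogonal to
$p$ and $q$, with orthonormal basis $e^I$. For polynomials in vector variables
$P_1,P_2,\dots\in V$ we use two gradings. The \emph{weight} gives $P_m$ the value
$m$, and the \emph{degree} gives every $P_m$ the value one. The no-ghost theorem
\cite{DDF,noghost} states that
\begin{equation}
F\ \longmapsto\ \psi_F=F(A_{-1},A_{-2},\dots)\,|0,p+Nq\rangle
\end{equation}
is an isomorphism from the polynomials of weight $N$ onto $H_N$. (Complex $q$ is
reached from real $q$ by a complex Lorentz transformation fixing $p$.) On the
states that occur here, the DDF operator $A^I_{-m}$ shifts the momentum by $-mq$
and acts on the oscillators as
\begin{equation}
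\oint\frac{dz}{2\pi i}\,z^{-m}\Big(\sum_{l}e^I\cdot\alpha_l\,z^{-l-1}\Big)
\exp\Big(-m\sum_{l>0}q\cdot\alpha_{-l}\,\frac{z^l}{l}\Big).
\end{equation}
Therefore $\psi_F$ is a polynomial in the $25$ families $e^I\cdot\alpha_{-m}$ and
$q\cdot\alpha_{-m}$. It reduces to $F(e^I\cdot\alpha_{-m})$ when all
$q\cdot\alpha_{-m}$ are set to zero.

Now restrict the momenta to
\begin{equation}
k_i=\kappa_i+u_iq,\qquad \kappa_i\in V,\qquad \kappa_i^2=2\qquad(i\leq r).
\label{kin}
\end{equation}
The remaining condition $k_n^2=2$ reads
$\sum_iu_i=-N+\frac12(\sum_i\kappa_i)^2$. It fixes $u_r$ and leaves
$u_1,\dots,u_{r-1}$ and all the $\kappa_i$ free. Since $q\cdot P_m=0$ and $x_r=1$,
\begin{equation}
A_n(\psi_F)=\int\prod_{i=1}^{r-1}dx_i\,x_i^{-u_i}
\prod_{i<j\leq r}(x_j-x_i)^{\kappa_i\cdot\kappa_j}\;
F\Big(P_m=\sum_{i=1}^r\kappa_ix_i^{-m}\Big).
\label{mellin}
\end{equation}
Take $\mathrm{Re}\,\kappa_i\cdot\kappa_j>0$, as holds near
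$\kappa_1=\dots=\kappa_r$, and take $-u_i=N+l_i$ with integers $l_i\geq0$. The
integrals converge. They are the moments of one continuous function on the closed
simplex, namely the integrand at $l_i=0$. If the amplitude vanishes identically,
this function is zero by the Weierstrass theorem. (For $n=2$ there is no
integral.) Since $F$ is a polynomial of definite weight and the quadric
$\kappa^2=2$ is irreducible, it follows that
\begin{equation}
F\Big(P_m=\sum_{i=1}^r\kappa_iy_i^m\Big)=0\qquad
\text{for all }y_i\in\mathbb{C}\text{ and all }\kappa_i\in V
\text{ with }\kappa_i^2=2 .
\label{ideal}
\end{equation}
Let $I_r$ be the set of polynomials obeying Eq.~(\ref{ideal}). We have shown that
$\psi_F\in\mathcal{K}_{n,N}$ implies $F\in I_{n-1}$.

For $n\leq25$ this condition describes the identities of every level:

(D) A state of $H_N$ lies in $\mathcal{K}_{n,N}$ if and only if, for every complex
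null $q$ with $q\cdot p=1$, its polynomial $F$ lies in $I_{n-1}$.

\noindent Only sufficiency remains to be shown. At a generic point of $X$, the Gram
matrix of $k_1,\dots,k_r$ is invertible and $p$ is not in their span. Indeed, $X$
is irreducible and Eq.~(\ref{kin}) with orthogonal $\kappa_i$ is such a point. The
orthogonal complement of $k_1,\dots,k_r$ is then nondegenerate, of dimension
$26-r\geq2$, and so is spanned by null vectors. One of them can be scaled to
$q\cdot p=1$. For this $q$ the momenta have the form (\ref{kin}), and the
integrand of Eq.~(\ref{mellin}) is zero. This proves (D).

We turn to the central step, which is to find the lowest weight in $I_r$. Put
\[
w_r=\frac{(r+1)(r+2)}{2},\qquad \partial_m=\frac{\partial}{\partial P_m},\qquad
D(y)=\sum_{m\geq1}y^m\partial_m .
\]
Define $J_r$ in the same way as $I_r$, but with $\kappa_i^2=0$. Both $I_0$ and
$J_0$ are the polynomials without constant term, and $J_r\subset J_{r-1}$. The
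\emph{top part} of a polynomial will mean its part of highest degree. We need five
facts. The first is the standard prolongation property of secant varieties
\cite{secant}.

(i) \emph{If $G\in J_r$ and $r\geq1$, then every $\partial_m^IG$ is in $J_{r-1}$.}

Replace $\kappa_r$ by $t\kappa_r$ and differentiate at $t=0$. This gives
$\kappa_r\cdot D(y_r)G\in J_{r-1}$ for all $y_r$ and all null $\kappa_r$, and null
vectors span $V$.

(ii) \emph{For even $r$, no nonzero element of $J_r$ depends only on
$P_1,\dots,P_r$.}

This is clear for $r=0$. For $r\geq2$, consider the map
$(\kappa_i,y_i)\mapsto(P_1,\dots,P_r)$, with $\kappa_i$ null and nonzero and with
$y_i$ distinct and nonzero. Both sides have dimension $24r$. If its differential
is injective at one point, the image contains an open set and (ii) follows. A
vector in the kernel of the differential satisfies $\kappa_i\cdot\delta\kappa_i=0$
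and
\begin{equation}
\sum_{j=1}^r\big[f(y_j)\,\delta\kappa_j+f'(y_j)\,\kappa_j\,\delta y_j\big]=0
\label{kernel}
\end{equation}
for every polynomial $f$ of degree at most $r$ with $f(0)=0$. Put
$\omega(y)=y\prod_l(y-y_l)$, take $f=\omega(y)/(y-y_i)$, and contract with
$\kappa_i$. The result is
\begin{equation}
\sum_{j\neq i}\frac{\kappa_i\cdot\kappa_j}{y_j-y_i}\;\omega'(y_j)\,\delta y_j=0,
\qquad i=1,\dots,r .
\end{equation}
The matrix here is the antisymmetric one familiar from Ref.~\cite{CHY}. Let half of
the $\kappa_i$ equal $\kappa$ and the other half equal $\bar\kappa$, two null
vectors with $\kappa\cdot\bar\kappa=1$. The matrix then consists of two
off-diagonal Cauchy blocks and is invertible. Hence $\delta y_j=0$, and
Eq.~(\ref{kernel}) with the same $f$ gives $\delta\kappa_i=0$.

For odd $r$ the antisymmetric matrix is singular, and a weaker statement takes the
place of (ii).

(iii) \emph{For $r\geq1$, no nonzero element of $J_r$ depends only on
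$P_1,\dots,P_r$ and is at most linear in $P_r$.}

For even $r$ this follows from (ii). For odd $r$ write $G=G_0+G_1\cdot P_r$, with
$G_0$ and $G_1$ depending on $P_1,\dots,P_{r-1}$. By (i) the components of $G_1$
are in $J_{r-1}$, so they vanish by (ii). Then $G_0\in J_r\subset J_{r-1}$ vanishes
too.

(iv) \emph{The top part $G$ of any $F\in I_r$ is in $J_r$.}

Given nonzero null vectors $\kappa_i$, choose null $\bar\kappa_i$ with
$\kappa_i\cdot\bar\kappa_i=1$. The vectors
$\lambda\kappa_i+\bar\kappa_i/\lambda$ have square $2$. Insert them in
Eq.~(\ref{ideal}) and let $\lambda\to\infty$.

(v) \emph{Let $F$ have top part $G$. Suppose that
$F(P_m+\kappa y^m)=e^{\kappa\cdot D(y)}F$ contains no power of $y$ above $y^h$,
whenever $\kappa^2=2$. Then the same is true of $v\cdot D(y)\,G$ and
$(v\cdot D(y))^2G$ for all $v\in V$.}

Let $\delta$ be the degree of $F$. The degree $\delta-1$ part of
$(e^{\kappa\cdot D}-e^{-\kappa\cdot D})F$ is $2\kappa\cdot D\,G$. The degree
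$\delta-2$ part of $(e^{\kappa\cdot D}+e^{-\kappa\cdot D}-2)F$ is
$(\kappa\cdot D)^2G$. Both expressions are homogeneous in $\kappa$, so the claim
extends from $\kappa^2=2$ to all of $V$.

We can now show by induction that
\begin{equation}
I_r\ \text{has no nonzero element of weight}\ N<w_r .
\label{main}
\end{equation}
This is true for $r=0$. Suppose that $r\geq1$ and that $F\in I_r$ is nonzero, with
weight $N<w_r$ and top part $G$. By the definition of $I_r$, the coefficient of
$y^j$ in $F(P_m+\kappa y^m)$ is an element of $I_{r-1}$ of weight $N-j$. Since
$w_r-w_{r-1}=r+1$, the induction hypothesis makes it vanish for all $j\geq r+1$.
So (v) applies with $h=r$. Its first conclusion says that $G$ depends only on
$P_1,\dots,P_r$. The coefficient of $y^{2r}$ in its second conclusion then gives
$(v\cdot\partial_r)^2G=0$, so $G$ is at most linear in $P_r$. By (iv) and (iii),
$G=0$, a contradiction. This proves Eq.~(\ref{main}), and since
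$w_{n-1}=n(n+1)/2$, it proves (A).

To finish (B) we must bound the part of $I_r$ of weight exactly $w_r$. Its
dimension equals that of the space $T_r$ spanned by the top parts of its elements.
For $r=1$, write $F=c(P_1,P_1,P_1)+b(P_2,P_1)+a\cdot P_3$. The parts of
Eq.~(\ref{ideal}) that are even and odd in $\kappa$ give $b(\kappa,\kappa)=0$ and
$c(\kappa,\kappa,\kappa)=-\frac12(a\cdot\kappa)\kappa^2$. Hence
\begin{equation}
T_1=\{b(P_2,P_1):\ b\ \text{antisymmetric}\}\oplus\{(t\cdot P_1)\,P_1^2:\ t\in V\},
\label{T1}
\end{equation}
which has dimension $\binom{24}{2}+24=\binom{25}{2}$.

Let $r\geq2$, and let $G\in T_r$ be the top part of $F$. By Eq.~(\ref{main}) for
$r-1$, fact (v) now applies with $h=r+1$. So $G$ depends only on
$P_1,\dots,P_{r+1}$. The coefficients of $y^{2r+1}$ and $y^{2r}$ in
$(v\cdot D)^2G$ give
\begin{equation}
(v\cdot\partial_{r+1})(v\cdot\partial_r)G=0,\qquad
\big[2(v\cdot\partial_{r+1})(v\cdot\partial_{r-1})+(v\cdot\partial_r)^2\big]G=0 .
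\label{two}
\end{equation}
The coefficient of $y^{r+1}$ in $(e^{\kappa\cdot D}-e^{-\kappa\cdot D})F$ lies in
$I_{r-1}$ and has weight $w_{r-1}$. Therefore $\partial^I_{r+1}G\in T_{r-1}$. If
all these derivatives vanished, the second of Eqs.~(\ref{two}) would make $G$ at
most linear in $P_r$, and (iii) would give $G=0$. By iteration, $G$ is determined
by
\begin{equation}
\Theta^{I_{r+1}\dots I_3}=\partial^{I_{r+1}}_{r+1}\cdots\partial^{I_3}_3\,G\in T_1 .
\end{equation}
The first of Eqs.~(\ref{two}), applied to the intermediate elements of $T_m$ for
$2\leq m\leq r$, shows that $\Theta$ and $\partial_2^{I_2}\Theta$ are antisymmetric
in each adjacent pair $I_{m+1},I_m$. By Eq.~(\ref{T1}) there are two possible
degrees.

If $G$ has degree $r+1$, then $\Theta=b^{I_{r+1}\dots I_3I_2I_1}P_2^{I_2}P_1^{I_1}$
with $b$ totally antisymmetric. This allows at most $\binom{24}{r+1}$ independent
elements.

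If $G$ has degree $r+2$, then $\Theta=t^{I_{r+1}\dots I_3J}P_1^J\,P_1^2$. We claim
that $t$ is antisymmetric in $I_3,J$ as well. After taking the first $r-2$
derivatives it is enough to treat $r=2$. An element of $T_2$ of degree four is
$t(P_3,P_1)P_1^2$ plus terms quadratic in both $P_2$ and $P_1$. The second of
Eqs.~(\ref{two}) fixes those terms, and gives
\begin{equation}
G=\big[t(P_3,P_1)-t(P_2,P_2)\big]P_1^2-2\,t(P_2,P_1)\,P_2\cdot P_1 .
\end{equation}
By (iv), $G\in J_2$. Evaluate it on null $\kappa_1,\kappa_2$ with $y_1=-y_2=1$, so
that $P_1=P_3=\kappa_1-\kappa_2$ and $P_2=\kappa_1+\kappa_2$. One finds
\begin{equation}
0=G=4\,\kappa_1\cdot\kappa_2\,\big[t(\kappa_1,\kappa_2)+t(\kappa_2,\kappa_1)\big].
\end{equation}
The null cone is irreducible and spans $V$, so $t$ is antisymmetric. This degree
therefore allows at most $\binom{24}{r}$ independent elements. Altogether,
\begin{equation}
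\dim\mathcal{K}_{n,\,n(n+1)/2}\leq\dim T_r\leq\binom{24}{r+1}+\binom{24}{r}
=\binom{25}{n}.
\end{equation}
Together with Eq.~(\ref{lower}), this proves (B).

The states (\ref{form}) do not exist for $n>25$, but a count shows that the
threshold remains of order $n^2$. For arbitrary momenta in Eq.~(\ref{amp}),
\begin{equation}
\sum_{m\geq1}P_mz^m=\sum_{i=1}^r\frac{k_iz}{x_i-z}
=\frac{a_1z+\dots+a_rz^r}{1+b_1z+\dots+b_rz^r},
\label{rational}
\end{equation}
with vectors $a_j$ and scalars $b_j$. If $a_j$ and $b_j$ are given weight $j$, each
$P_m$ is a polynomial of weight $m$ in them. A DDF state involves only $25$
components of $P_m$. Thus $\psi_F(P)$ is a polynomial of weight $N$ in $26$
variables of each weight $1,\dots,r$, and the amplitude vanishes if this
polynomial does. The number $\rho=d_N-\dim\mathcal{K}_{n,N}$ of independent
amplitudes is therefore at most the coefficient of $t^N$ in
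$\prod_{j=1}^r(1-t^j)^{-26}$. For every $\beta>0$ it follows that
\begin{equation}
\log\rho\leq\beta N-26\sum_{j=1}^r\log(1-e^{-\beta j})
\leq\beta N+\frac{26}{\beta}\Big[\frac{\pi^2}{6}-\mathrm{Li}_2(e^{-\beta r})\Big],
\end{equation}
where the sum of a decreasing function has been bounded by its integral. Take
$\beta=2\pi/\sqrt{N}$ and $r\leq\sqrt{N}/3$. With $x=e^{-2\pi/3}>0.12314$ one has
$\mathrm{Li}_2(x)>x+x^2/4>0.1269$, whereas $\pi^2/78<0.1266$. Hence
\begin{equation}
\log\rho\leq4\pi\sqrt{N}-\frac{13}{\pi}\Big[\mathrm{Li}_2(x)-\frac{\pi^2}{78}\Big]
\sqrt{N}\leq(4\pi-0.0012)\sqrt{N}.
\label{count}
\end{equation}
The standard estimate $\log d_N=4\pi\sqrt{N}-O(\log N)$ \cite{GSW} now gives (C).

Let $n_*(N)$ be the least number of tachyons for which the zero-norm states give
all Ward identities of level $N$. Statements (A), (B) and (C) imply
\begin{equation}
\frac{\sqrt{N}}{3}<n_*(N)\leq\Big\lfloor\frac{1+\sqrt{8N+1}}{2}\Big\rfloor .
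\label{nstar}
\end{equation}
The upper bound holds for all $N$ and is an equality for all $N\leq325$. The lower
bound holds for large $N$. There is also a consequence for factorization. The
residue of a tachyon amplitude at a pole of level $N$ is a sum over a basis of
$H_N$ of products of two amplitudes (\ref{amp}). If there are at least $n$ tachyons
on each side and $N<n(n+1)/2$, both sets of factors are linearly independent. The
residue then has rank exactly $d_N$, and so displays the full degeneracy of the
level.

The square-root law does not depend on the use of tachyons:

(E) If $n\geq3$ and $N<n^2/2$, a physical state whose amplitude with $n$ massless
vectors vanishes identically is a zero-norm state. If $N$ is large enough and
$2n-1\leq\sqrt{N}/3$, the estimate in (C) holds for these amplitudes.

\noindent Let $\zeta_i$ be the polarizations, with $k_i^2=\zeta_i\cdot k_i=0$. By
Wick's theorem, $\psi(P)$ in Eq.~(\ref{amp}) is replaced by the part linear in each
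$\zeta_i$ of
\begin{align}
\exp\Big[&\sum_{i<j}\frac{\zeta_i\cdot\zeta_j}{(x_i-x_j)^2}
-\sum_{i\neq j}\frac{\zeta_i\cdot k_j}{x_i-x_j}
+\sum_i\Big(\frac{\zeta_i\cdot p}{x_i}+\zeta_n\cdot\zeta_i
-\zeta_n\cdot k_i\,x_i\Big)\Big]\notag\\
&\times\psi\Big(P_m+m\sum_i\zeta_ix_i^{-m-1}+\delta_{m1}\zeta_n\Big),
\label{vector}
\end{align}
where $i,j\leq r$. Use Eq.~(\ref{kin}), now with nonzero null $\kappa_i$. Take
$\zeta_i\in V$ orthogonal to $\kappa_i$ for $i\leq r$, and
$\zeta_n=e-(e\cdot k_n)q$ with $e\in V$. The condition $k_n^2=0$ fixes $u_r$. The
function $\psi_F$ again reduces to $F$, and Eq.~(\ref{vector}) does not depend on
the $u_i$.

The moment argument applies on the open set
$\mathrm{Re}\,\kappa_i\cdot\kappa_j>2$. This set contains
$\kappa_j=\lambda(1,i\hat n_j)$ for distinct real unit vectors $\hat n_j$ and large
$\lambda$. The variety of the $\kappa_i,\zeta_i$ is irreducible. So a vanishing
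amplitude forces the multilinear part of Eq.~(\ref{vector}) to vanish identically.
Scale all the $\kappa_i$ by a common factor. Up to a sign, the highest power of
this factor multiplies
\begin{equation}
\Big(\sum_j e\cdot\kappa_j\,x_j\Big)
\prod_{i=1}^r\Big(\sum_{j\neq i}\frac{\zeta_i\cdot\kappa_j}{x_i-x_j}\Big)\;
G\Big(P_m=\sum_i\kappa_ix_i^{-m}\Big),
\end{equation}
where $G$ is the top part of $F$. For $r\geq2$ the prefactor is not identically
zero, so $G\in J_r$.

By (ii), a nonzero element of $J_r$ depends on some $P_m$ with
$m\geq2\lfloor r/2\rfloor+1$; for odd $r$ one uses $J_r\subset J_{r-1}$.
Differentiate with respect to that variable, use (i), and repeat until $J_0$ is
reached. If $F\neq0$, this gives
\begin{equation}
N\geq1+\sum_{j=1}^r\big(2\lfloor j/2\rfloor+1\big)=\lceil n^2/2\rceil ,
\end{equation}
which is the first part of (E). For the second part, the argument of $\psi$ in
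Eq.~(\ref{vector}) has a generating function of the form (\ref{rational}), with
numerator and denominator of degree at most $2r+1=2n-1$. The count leading to
Eq.~(\ref{count}) then applies with $r$ replaced by $2n-1$.

For closed strings the converse cannot hold in the same form. The integral over the
positions of closed string tachyons is invariant under $x_i\to\bar x_i$, which
exchanges left and right movers. Every state $\psi\otimes\psi'-\psi'\otimes\psi$
therefore decouples from any number of tachyons. We have not determined the
threshold for the states that are even under this exchange.

All the results above are at string tree level. For $n>25$ we have fixed the order
of the first incomplete level but not its value, and a constant factor remains
between the two sides of Eq.~(\ref{nstar}). We do not claim that the bound $n^2/2$
for massless vectors is sharp. The reduction to a polynomial problem used little
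beyond the DDF basis and the kinematics (\ref{kin}), so it is natural to ask for
the corresponding threshold in the superstring.

\end{document}
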